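\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Special hypersurface complements need not be Oka}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hanysz, the Oka property, dominability and $\C$-connectedness are equivalent for complements of hyperplane arrangements. For these manifolds they are also equivalent to specialness in the sense of Campana. We show that this does not extend to arbitrary hypersurfaces. For every large $n$ there is a hypersurface in $\PP^n$ whose complement is special and has an entire curve through any given countable set, but is not dominable by $\C^n$. In the positive direction, we extend Hanysz's sufficient condition to moving hyperplanes, and deduce that the graph of every rational function on affine space has Oka complement.
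\end{abstract}

\maketitle

\section{Introduction}

There are several ways of saying that a complex algebraic manifold is far from hyperbolic. It may be \emph{Oka}, or \emph{dominable} by affine space, or \emph{$\C$-connected}, or \emph{special} in the sense of Campana. The definitions are recalled in Section~\ref{section:background}. The first property implies the other three, and only the last is defined algebraically.

Hanysz \cite{Hanysz} asked which hypersurfaces in $\PP^n$ have Oka complements, and settled the question for unions of hyperplanes. His Theorem~3.1 says that the complement is Oka if the defining linear forms are independent, and is neither dominable nor $\C$-connected otherwise. Kusakabe \cite{Kusakabe} then treated quadrics, and Xie \cite{Xie} cubics. An, Du, Guo, Wang and Xie \cite{ADGWX} have shown that the complement of a smooth hypersurface is Oka exactly when the degree is at most $n+1$. In all these cases, the Oka complements are precisely the special ones. This suggests an answer to Hanysz's question in general: that a hypersurface complement is Oka if and only if it is special, and if and only if it is $\C$-connected.

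Our main result, Theorem~\ref{thm:main} in Section~\ref{section:main}, shows that both equivalences are false. For every sufficiently large $n$, there is a hypersurface complement in $\PP^n$ which is special and $\C$-connected, but not even dominable.

The closest earlier work is that of Wu and Zhou \cite{WZ}. They construct special, $\C$-connected projective manifolds that are not dominable, by blowing up subvarieties of codimension two in a sufficiently general abelian variety. Those manifolds carry holomorphic $1$-forms, whereas a hypersurface complement is rational. We therefore work with one particular abelian variety, a power of the Jacobian of $y^2=x^7+1$, which has a rational quotient by a finite group. We show that a hypersurface complement can be fibred over this quotient in such a way that entire curves lift.

In Section~\ref{section:abelian} we prove that this abelian variety ceases to be dominable when a suitable subvariety of codimension two is removed. The plan is that of \cite{WZ}. However, the Diophantine hypothesis of \cite{WZ} fails for our variety, and we give a complete proof of the statement we need.

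Section~\ref{section:moving} contains a positive result. Theorem~\ref{thm:moving} states that linear independence still gives an Oka complement when the hyperplanes depend polynomially on parameters. Consequently, for rational functions on affine space, the hypothesis $m=f+1/g$ can be dropped from Hanysz's theorem on graph complements \cite[Theorem~4.6]{Hanysz}. This settles the cases left open in \cite[Example~4.5]{Hanysz}.

\section{Oka manifolds and special manifolds}\label{section:background}

Here we fix terminology and record the tools to be used. General references are \cite{Forstneric} for Oka theory and \cite{Campana04,Campana11} for special manifolds.

\begin{definition}
Let $X$ be a connected complex manifold of dimension $n$. It is \emph{Oka} if holomorphic maps to $X$ defined near a compact convex set $K\subset\C^k$ are always uniform limits on $K$ of holomorphic maps $\C^k\to X$. It is \emph{dominable} if some holomorphic map $\C^n\to X$ has rank $n$ somewhere. It is \emph{$\C$-connected} if any two of its points lie in the image of one holomorphic map $\C\to X$.
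\end{definition}

Now let $X$ be a smooth quasi-projective variety, and $\bar X$ a smooth projective compactification with simple normal crossing boundary $\partial X$. A \emph{logarithmic tensor} on $X$ is a section of a tensor power of $\Omega^1_{\bar X}(\log\partial X)$. This notion does not depend on $\bar X$, and is preserved by restriction to Zariski open subsets. We use Campana's definition in the following form.

\begin{definition}\label{def:special}
A dominant rational map $\phi:X\dashrightarrow Z$, with $p=\dim Z>0$, is of \emph{general type} if for some $k$ there are nonzero rational $k$-canonical forms $\omega_0,\ldots,\omega_p$ on $Z$ such that each $\phi^*\omega_i$ is a logarithmic tensor on $X$, and $\omega_1/\omega_0,\ldots,\omega_p/\omega_0$ are algebraically independent. We call $X$ \emph{special} if it admits no such map.
\end{definition}

We will use the following form of Weierstrass's theorem. Suppose that a nonzero meromorphic germ is given at each point of a closed discrete set $P\subset\C$. Then there is a meromorphic function on $\C$, with no zeros or poles outside $P$, which agrees with each germ to any prescribed finite order. To obtain it, multiply a function with the right divisor by the exponential of an entire function with suitable jets.

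The next result is needed only in Section~\ref{section:moving}.

\begin{theorem}[{\cite[Theorem~1.9 and Lemma~2.1]{ADGWX}}]\label{thm:local}
Let $Y$ be a connected complex manifold and $Z\subset Y$ a proper closed analytic subset. Suppose that each $y_0\in Y\setminus Z$ has a neighbourhood $V$ and finitely many holomorphic maps $s_j:V\times\C\to Y$ with $s_j(y,0)=y$, such that the vectors $\partial_ts_j(y_0,0)$ span $T_{y_0}Y$. Then $Y$ is Oka. Also, if $Y\setminus Z$ is Oka, then so is $Y$.
\end{theorem}

\section{Special hypersurface complements}\label{section:main}

\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there is an algebraic hypersurface in $\PP^n$ whose complement $X$ has the following properties.
\begin{enumerate}
\item $X$ is special.
\item Every countable subset of $X$ lies in the image of a holomorphic map $\C\to X$. In particular, $X$ is $\C$-connected and has a dense entire curve.
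\item $X$ is not dominable by $\C^n$. In particular, $X$ is not Oka.
\end{enumerate}
\end{theorem}

The proof will occupy this section and the next. Let $C$ be the smooth projective curve of genus $3$ with affine equation
$$y^2=x^7+1,$$
and let $\infty$ be its point at infinity. The group $\mu_{14}$ of fourteenth roots of unity acts on $C$ by
\begin{equation}\label{eq:scaling}
\lambda\cdot(x,y)=(\lambda^2x,\lambda^7y),
\end{equation}
and hence on the Jacobian $M$ of $C$. On the forms $x^{j-1}dx/y$, $j=1,2,3$, the element $\lambda$ acts by $\lambda^{-5},\lambda^{-3},\lambda^{-1}$. These exponents are prime to $14$, so each $\lambda\neq1$ has only finitely many fixed points in $M$.

\begin{lemma}\label{lemma:rational}
The threefold $Y=M/\mu_{14}$ has a dense Zariski open subset $Y_0$, isomorphic to a Zariski open subset of $\C^3$, such that every two-dimensional component of $Y\setminus Y_0$ is unirational.
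\end{lemma}

\begin{proof}
Let $S\subset\Sym^3C$ be the set of triples of finite points $(x_i,y_i)$ such that the $x_i$ are distinct and the $y_i$ are distinct. These divisors are nonspecial, since they contain no fibre of $x$. So the Abel--Jacobi map $\Sym^3C\to M$, which is birational and equivariant, identifies $S$ with an open subset of $M$.

To a triple in $S$ we associate the cubic $u=\prod(x-x_i)$ and the pole $\xi\in\PP^1$ of the M\"obius transformation taking each $x_i$ to $y_i$. We claim that the pair $(u,\xi)$, up to rescaling of the coordinate $x$, determines the triple up to the action of $\mu_{14}$.

For $\lambda\in\C^*$, the substitution \eqref{eq:scaling} carries $C$ to the curve $y^2=x^7+c$ with $c=\lambda^{14}$. So it suffices to show that for a triple on such a curve, $(u,\xi)$ determines $c$, and determines the $y_i$ up to a common sign. Fix a nonzero polynomial $l$ of degree at most one which vanishes at $\xi$, taking $l=1$ if $\xi=\infty$. Complete it to a basis $l,\tilde l$ of the polynomials of degree at most one. The M\"obius transformation is $m/l$, where $m=\alpha l+\beta\tilde l$ and $\beta\neq0$. The equations $y_i^2=x_i^7+c$ say that
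$$m^2-cl^2=(\alpha^2-c)\,l^2+2\alpha\beta\, l\tilde l+\beta^2\,\tilde l^{\,2}$$
is the remainder of $x^7l^2$ on division by $u$. This determines $\pm(\alpha,\beta)$ and $c$, proving the claim.

Let $S_0\subset S$ be the subset where $\xi\neq0,\infty$. It is nonempty, because a M\"obius transformation is determined by its pole and two finite values, and its graph meets $C$ in a finite set. Put $Y_0=S_0/\mu_{14}$. By the claim, the monic cubic with roots $x_i/\xi$ defines an injective morphism $Y_0\to\C^3$. This is an open embedding by Zariski's main theorem.

There are two kinds of divisors in $Y\setminus Y_0$. The first kind comes from the loci $\xi=0$ and $\xi=\infty$ in $S$. By the claim, the quotient of either locus by $\mu_{14}$ injects, via $u$, into the weighted projective plane $\PP(1,2,3)$. So these divisors are rational.

The second kind comes from $\Sym^3C\setminus S$. This set consists of divisors of the form $P+Q+\infty$ or $P+\lambda P+Q$ with $\lambda\in\mu_{14}$. So divisors of the second kind are images of $(C\times C)/\mu_{14}$. By rescaling as above, this surface is dominated by the threefold $y_1^2-x_1^7=y_2^2-x_2^7$. That threefold is rational, since its equation can be written as $(y_1-y_2)(y_1+y_2)=x_1^7-x_2^7$.
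\end{proof}

Rationality alone is not enough for our purpose, because removing an ample divisor from an abelian variety destroys specialness. The next proposition restores the missing divisors, at the cost of raising the dimension.

\begin{proposition}\label{prop:realise}
Let $B$ be a smooth irreducible variety of dimension $d$, and $B_0\subset B$ a dense Zariski open subset isomorphic to an open subset of $\PP^d$. Suppose that the components of $B\setminus B_0$ of codimension one are unirational. Then for every sufficiently large $n$, there are a hypersurface complement $X\subset\PP^n$ and a smooth morphism $\Pi:X\to B$ with the following properties.
\begin{enumerate}
\item[(a)] The set $B\setminus\Pi(X)$ has codimension at least two.
\item[(b)] For some dense Zariski open set $B_1\subset B$, there is a Zariski open subset of $X$ isomorphic over $B$ to $B_1\times(\C^*)^{n-d}$.
\item[(c)] Let $\beta:\C\to\Pi(X)$ be a holomorphic map whose image meets $B_0$, and let $a_i\in\Pi^{-1}(\beta(i))$ for $i\in\N$. Then $\beta$ has a holomorphic lifting to $X$ that takes each $i$ to $a_i$.
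\end{enumerate}
\end{proposition}

\begin{proof}
Identify $B_0$ with its image in $\PP^d$, and let $E_1,\ldots,E_m$ be the divisorial components of $B\setminus B_0$. Let $K=\C(s)$, where $s=(s_1,\ldots,s_{d-1})$.

By unirationality, $E_j$ has a $K$-point lying over its generic point. Since $B$ is smooth, this extends to a formal arc $\operatorname{Spec}K[[e]]\to B$ transverse to $E_j$. The generic point of the arc maps to the generic point of $B$, so the arc has homogeneous coordinates $\hat\gamma_j\in K[[e]]^{d+1}$. Choose an affine open subset of $B$ meeting $E_j$, and write its coordinate functions as quotients of homogeneous polynomials with a common denominator $R_j$. Fix an integer $k$ with $k\geq\operatorname{ord}_eR_j(\hat\gamma_j)+2$ for all $j$. Then for any field $K'\supset K$, every vector in $K'[[e]]^{d+1}$ congruent to $\hat\gamma_j$ modulo $e^k$ defines an arc in $B$, and this arc agrees with the original one modulo $e^2$. After multiplying $\hat\gamma_j$ by a nonzero polynomial in $s$, we may assume that it is congruent modulo $e^k$ to a polynomial map $\gamma_j(s,e)$.

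Consider the affine space with coordinates
$$z=(s,e_1,\ldots,e_m,y)\in\C^{d-1}\times\C^m\times\C^{d+1},$$
and the rational map $\Pi_0(z)=[x(z)]$ from this space to $B$, where
\begin{equation}\label{eq:x}
x(z)=y+\sum_{j=1}^m e_j^{-k}\gamma_j(s,e_j).
\end{equation}
Where no $e_j$ vanishes, we can use $x$ as a coordinate in place of $y$. So $\Pi_0$ is a smooth morphism from
$$W_0=\{e_1\cdots e_m\neq0,\ x\neq0,\ [x]\in B_0\}$$
onto $B_0$. At the generic point of the hyperplane $H_j=\{e_j=0\}$ we have $e_j^kx\equiv\gamma_j$ modulo $e_j^k$. Hence $\Pi_0$ is regular there, maps $H_j$ dominantly to $E_j$, and maps $\partial/\partial e_j$ to a vector transverse to $E_j$. It is therefore smooth at a general point of $H_j$. Adding to $W_0$ a sufficiently small dense open subset of each $H_j$, we obtain a Zariski open set $W$ and a smooth morphism $\Pi_0:W\to B$. Its image contains $B_0$ and is dense in each $E_j$, and $\Pi_0^{-1}(B_0)=W_0$.

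Choose a nonzero homogeneous polynomial $h$, divisible by $x_0$, which vanishes on $\PP^d\setminus B_0$. For large $b$, the function $p_1=(e_1\cdots e_m)^bh(x)$ is a polynomial in $z$, divisible by every $e_j$, and it vanishes outside $W_0$. Choose further polynomials $p_2,\ldots,p_l$ so that the common zero set of $p_1,\ldots,p_l$ is the complement of $W$. We may take $l$ as large as we please. Define
\begin{equation}\label{eq:X}
X=\{(z,w):w\in\C^l,\ p_1(z)w_1+\cdots+p_l(z)w_l\neq0\}
\end{equation}
and $\Pi(z,w)=\Pi_0(z)$. Then $X$ is a hypersurface complement in an affine space, and hence in a projective space. It is a fibre bundle over $W$ with fibre $\C^*\times\C^{l-1}$. Thus $\Pi$ is smooth and (a) holds.

For (b), let $B_1=\{h\neq0\}$. Over the set $\{p_1\neq0\}$, we can use as coordinates on $X$ the point $[x]\in B_1$ together with $x_0$, $s$, the $e_j$, $\sum p_iw_i$ and $w_2,\ldots,w_l$. The required subset is the one where all these numerical coordinates are nonzero.

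It remains to prove (c). The set $P=\N\cup\beta^{-1}(B\setminus B_0)$ is closed and discrete. As a map to $\PP^d$, the curve $\beta$ is meromorphic, so it has homogeneous coordinates $\tilde\beta:\C\to\C^{d+1}\setminus\{0\}$. Since $\Pi_0$ is a submersion, near each $t\in P$ there is a holomorphic lifting $(s^t,e^t,y^t)$ of $\beta$ to $W$. For $t=i\in\N$, choose it to pass through the image of $a_i$. On a punctured neighbourhood of $t$ this lifting lies in $W_0$. So no $e_j^t$ vanishes identically, and along the lifting we have $x=\kappa^t\tilde\beta$ for a nonzero meromorphic germ $\kappa^t$.

By Weierstrass's theorem, there are an entire map $s$, and meromorphic functions $e_j$ and $\kappa$ without zeros or poles outside $P$, which agree with $s^t$, $e_j^t$ and $\kappa^t$ to high order at each $t\in P$. Define
$$y=\kappa\tilde\beta-\sum_je_j^{-k}\gamma_j(s,e_j).$$
If the orders are high enough, then $y-y^t$ is holomorphic and zero at $t$. So $z=(s,e,y)$ is entire, and at each point of $P$ it has the same value as the local lifting. Outside $P$ it lies in $W_0$ and lifts $\beta$, by \eqref{eq:x}. Finally, vector bundles over $\C$ are trivial, so the pullback of $X\to W$ by this curve is the trivial bundle with fibre $\C^*\times\C^{l-1}$. It therefore has a section with prescribed values on $\N$.
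\end{proof}

We can now prove the main theorem, assuming Theorem~\ref{thm:abelian} below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=M^{102}$, of dimension $g=306$, with the product action of $\Gamma=\mu_{14}^{102}$. Theorem~\ref{thm:abelian} provides a closed algebraic subset $\Sigma\subset A$ of codimension two such that $A\setminus\Sigma$ is not dominable. Enlarge $\Sigma$, without changing its codimension, so that it is $\Gamma$-invariant and contains all points with nontrivial stabiliser. Then
$$B=(A\setminus\Sigma)/\Gamma$$
is a smooth open subset of $Y^{102}$. By Lemma~\ref{lemma:rational}, the hypotheses of Proposition~\ref{prop:realise} hold with $B_0=B\cap Y_0^{102}$. Let $\Pi:X\to B$ be the resulting morphism. By (a), the preimage $A'$ of $\Pi(X)$ in $A$ has complement of codimension at least two.

\textit{Proof of (1).}
Suppose that $\phi$ and $\omega_0,\ldots,\omega_p$ are as in Definition~\ref{def:special}. Every logarithmic tensor on $B_1\times(\C^*)^{n-d}$ is invariant under the torus. Indeed, on a compactification $\bar B_1\times(\PP^1)^{n-d}$, the logarithmic cotangent bundle is the sum of a bundle pulled back from $\bar B_1$ and a trivial bundle with invariant frame. So by (b), the ratios $f_i=\phi^*(\omega_i/\omega_0)$ are pulled back from $B$. Since the $\omega_i/\omega_0$ are algebraically independent, we can write
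$$\phi^*\omega_0=f\cdot(df_1\wedge\cdots\wedge df_p)^{\otimes k}$$
for a rational function $f$, which is again invariant. Thus every $\phi^*\omega_i$ is the pullback of a rational tensor on $B$. These tensors are regular on $\Pi(X)$, because $\Pi$ has local holomorphic sections. Their pullbacks to $A'$ extend to $A$, and so are translation invariant. But then the ratio $f_1$ is constant, a contradiction.

\textit{Proof of (2).}
Let $a_i$, $i\in\N$, be points of $X$. Adding one more point if necessary, assume that one of them lies over $B_0$. The preimage of $A\setminus A'$ in the universal cover $\C^g$ is an analytic set $Z$ of codimension at least two. Choose an entire map $\alpha:\C\to\C^g$ such that $\alpha(i)$ lies over $\Pi(a_i)$, and an entire function $\theta$ whose zero set is $\N$. The set of $v\in\C^g$ for which the curve $\alpha+\theta v$ meets $Z$ is a holomorphic image of $(\C\setminus\N)\times Z$, so it has measure zero. Any other $v$ gives a curve $\beta:\C\to\Pi(X)$, and (c) lifts it to a curve through all the $a_i$.

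\textit{Proof of (3).}
Suppose that $F:\C^n\to X$ has rank $n$ at some point. Then $\Pi\circ F$ has rank $g$ there. It lifts through the unbranched covering $A\setminus\Sigma\to B$. The restriction of the lifting to a suitable affine $g$-plane dominates $A\setminus\Sigma$, which is impossible.
\end{proof}

\begin{remark}
We have not tried to make $n$ small, and we do not know the least dimension in which the theorem holds. Nor does the theorem decide whether a dominable hypersurface complement must be Oka.
\end{remark}

\section{Complements in an abelian variety}\label{section:abelian}

Throughout this section, $A=M^{102}=\C^g/\Lambda$ and $g=306$.

\begin{theorem}\label{thm:abelian}
There is a closed algebraic subset $\Sigma\subset A$ of codimension two such that $A\setminus\Sigma$ is not dominable.
\end{theorem}

We will show that the image of a dominating map contains long and nearly straight ribbons which are not too thin, and choose $\Sigma$ so that all such ribbons meet it. This plan is due to Wu and Zhou \cite{WZ}, as are the ideas of counting resonant frequencies and of choosing $\Sigma$ at random. (For an earlier use of linear curves in a blown-up torus, see Winkelmann \cite{Winkelmann}.) Their hypothesis implies that no real subtorus of dimension at most six contains a complex line, which is false for $A$. We can only exclude subtori of dimension at most three. To make this suffice, we compare a long disc with its average over a subtorus, and average over linear projections as in Kaufman's proof of the projection theorem \cite{Kaufman}.

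We first describe $\Lambda$. Let $\zeta=e^{2\pi i/7}$, and let $\tau$ be the automorphism $\zeta\mapsto\zeta^3$ of $\Q(\zeta)$. It generates the Galois group, and $\tau^3$ is complex conjugation. The automorphism $x\mapsto\zeta x$ of $C$ makes $H_1(C,\Q)$ a one-dimensional vector space over $\Q(\zeta)$. It multiplies the forms $dx/y$, $x^2dx/y$ and $x\,dx/y$ by $\zeta$, $\tau\zeta$ and $\tau^2\zeta$. After rescaling these forms, we therefore have
\begin{equation}\label{eq:lattice}
\Lambda\subset\{(a,\tau a,\tau^2a):a\in\Z[\zeta]^{102}\}.
\end{equation}
Give $\C^g$ its standard norm, and let $\Lambda^*$ be the dual lattice for the real inner product. A real subspace is \emph{rational} if it is spanned by elements of $\Lambda$. We write $\pr_\ell$ for orthogonal projection onto a subspace $\ell$. The constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $A$ and on choices that have been fixed once and for all.

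\begin{lemma}\label{lemma:liouville}
Let $T$ be a rational subspace of real dimension $j\leq3$, and let $h$ be the covolume of $\Lambda\cap T$ in $T$. Then every complex line through $0$ contains a unit vector whose distance from $T$ is $\gtrsim h^{-3}$.
\end{lemma}

\begin{proof}
If $j=0$ then $h=1$ and there is nothing to prove. Otherwise let $w_i=(a_i,\tau a_i,\tau^2a_i)$, $i=1,\ldots,j$, be a basis of $\Lambda\cap T$. The $a_i$ are linearly independent over $\Q$. Put
$$R_k=\Bigl\{c\in\Q(\zeta)^j:\sum_ic_i\tau^l(a_i)=0\text{ for }0\leq l\leq k\Bigr\}.$$
Then $\dim R_0\leq2$ and $R_{k+1}=R_k\cap\tau R_k$. A nonzero $R_k$ cannot be $\tau$-invariant, for it would then contain a nonzero vector with rational entries. Hence $R_2=0$. In other words, the complex $g\times j$ matrix with columns $w_i$ has a nonzero $j\times j$ minor $\delta\in\Z[\zeta]$.

Up to sign, each Galois conjugate of $\delta$ is a minor of the $2g\times j$ matrix with columns $(w_i,\bar w_i)$, and so has modulus $\lesssim h$. The norm of $\delta$ is a nonzero integer, so $|\delta|^2h^4\gtrsim1$. Replacing the $w_i$ by a real orthonormal basis of $T$ divides the minor by $\pm h$. The new matrix has bounded norm and a maximal minor of modulus $\gtrsim h^{-3}$, so its least singular value is $\gtrsim h^{-3}$. Thus
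$$|x+iy|\gtrsim h^{-3}|x|\qquad(x,y\in T).$$
Let $v$ be a unit vector such that $v$ and $iv$ are within distance $\epsilon$ of $T$. Taking $x=\pr_Tv$ and $y=\pr_T(iv)$, we get $2\epsilon\gtrsim h^{-3}(1-\epsilon)$. Since $h\gtrsim1$, this gives $\epsilon\gtrsim h^{-3}$.
\end{proof}

\begin{lemma}\label{lemma:count}
Let $\ell$ be a complex line through $0$, let $0<\eta\leq1$, and put
$$R(H)=\{m\in\Lambda^*:|m|\leq H,\ |\pr_\ell m|\leq\eta\}.$$
There is a rational subspace $T$ of real dimension at least $4$ such that
$$\#\bigl(R(H)\setminus T^\perp\bigr)\lesssim\eta^{1/3}H^{2g}\qquad\text{for all }H\geq1.$$
\end{lemma}

\begin{proof}
For $H\geq0$, let $S_H$ be the real span of $R(H)$. These subspaces increase with $H$, and $S_0=0$. Let $T^\perp$ be the largest of them that has codimension at least $4$.

If $R(H)\not\subset T^\perp$, then $S_H^\perp$ is a rational subspace of dimension at most $3$. Let $h$ be the covolume of $\Lambda\cap S_H^\perp$. It equals the covolume of $\Lambda^*\cap S_H$ times that of $\Lambda$. By Lemma~\ref{lemma:liouville}, some unit vector in $\ell$ has a projection $v'$ to $S_H$ of length $\gtrsim h^{-3}$. The set $R(H)$ lies in the symmetric convex body
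$$K=\{m\in S_H:|m|\leq H,\ |\langle m,v'\rangle|\leq\eta\},$$
whose volume in $S_H$ is $\lesssim H^{2g}\min(1,\eta h^3)$. The lattice points of $K$ span $S_H$, so by Blichfeldt's inequality their number is at most a constant times the volume of $K$ divided by the covolume. Therefore
\[
\#R(H)\lesssim H^{2g}\min(h^{-1},\eta h^2)\leq\eta^{1/3}H^{2g}.\qedhere
\]
\end{proof}

For a ball $\Omega\subset A$, let $k\Omega$ denote the concentric ball with $k$ times the radius. We use the same notation for a point of $\C^g$ and for its image in $A$.

\begin{proposition}\label{prop:incidence}
There are a constant $c>0$ and finitely many pairs $(\Omega,f)$ with the following properties. In each pair, $\Omega$ is a ball in $A$, and $f:A\dashrightarrow\C^2$ is a rational map which is a holomorphic submersion on a neighbourhood of the closure of $3\Omega$. Let $Q$ be a sufficiently large power of $2$. Then for every $p\in A$, every unit vector $v\in\C^g$ and every complex $2$-plane $V\subset\C^g$, there are a pair $(\Omega,f)$ and a point $q=p+tv\in2\Omega$, where $t\in\C$, such that
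$$|t|\leq Q^{37},\qquad|f(q)|\leq2/Q,\qquad|df_q(w)|\geq c|w|\ \text{ for all }w\in V.$$
\end{proposition}

\begin{proof}
\textit{Step 1: projections and charts.}
Let $\mathcal P$ be the compact manifold of complex linear maps $\pi:\C^g\to\C^2$ with $\pi\pi^*=I$, with its unitarily invariant probability measure. For $w\neq0$, the condition $\pi w=0$ has real codimension $4$. So almost every $\pi$ is injective on a given real $4$-plane. By compactness of the Grassmannian, we can choose $c>0$ and finitely many nonempty open sets $O_i\subset\mathcal P$ such that for any two real $4$-planes $V$ and $V'$, there is an $i$ with
\begin{equation}\label{eq:transverse}
|\pi w|\geq2c|w|\qquad(\pi\in O_i,\ w\in V\cup V').
\end{equation}
Each point of $A$ admits a rational map to $\C^g$ which is regular there with differential $I$. So we can cover $A$ by finitely many small balls $\Omega_j$, and choose rational maps $\varphi_j:A\dashrightarrow\C^g$ which are holomorphic and injective near the closure of $3\Omega_j$, with $\|d\varphi_j-I\|\leq c$ there. Let $(\chi_j)$ be a smooth partition of unity subordinate to $(\Omega_j)$.

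\textit{Step 2: the error term.}
Fix a probability measure on $\C$ whose density is a Schwartz function with Fourier transform supported in the unit disc. Given $(Q,p,v)$, let $\mu$ be its image in $A$ under $t\mapsto p+Q^{36}tv$. The Fourier coefficient $\hat\mu(m)$ vanishes unless $|\pr_{\C v}m|\leq Q^{-36}$. Apply Lemma~\ref{lemma:count} with $\ell=\C v$ and $\eta=Q^{-36}$. Let $\bar\mu$ be the average of the translates of $\mu$ by the subtorus $T/(\Lambda\cap T)$, and put $\nu=\mu-\bar\mu$. The Fourier coefficients of $\nu$ are zero on $T^\perp$, and equal those of $\mu$ elsewhere. Summing over dyadic shells, we get the Sobolev estimate
$$\|\nu\|^2_{H^{-g-1/2}}\lesssim\sum_{H=1,2,4,\ldots}H^{-2g-1}\cdot Q^{-12}H^{2g}\lesssim Q^{-12}.$$
Multiplication by $\chi_j$ and the change of coordinates $\varphi_j$ are bounded operations on Sobolev spaces. So the same estimate holds for the signed measures $\nu_j=(\varphi_j)_*(\chi_j\nu)$ on $\C^g$. These are supported in a fixed compact set, so we also have $|\hat\nu_j(\xi)|^2\lesssim Q^{-12}$ for $|\xi|\leq1$.

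The Fourier transform of $\pi_*\nu_j$ is $\hat\nu_j\circ\pi^*$. Integrating in polar coordinates gives
$$\int_{\mathcal P}\|\pi_*\nu_j\|^2_{H^{-5/2}}\,d\pi\lesssim\int_{\C^g}\frac{|\hat\nu_j(\xi)|^2\,|\xi|^{4-2g}}{(1+|\xi|)^5}\,d\xi\lesssim Q^{-12}.$$
Say that $\pi$ is \emph{good} for $(Q,p,v)$ if $\|\pi_*\nu_j\|_{H^{-5/2}}\leq Q^{-5}$ for all $j$. The set of $\pi$ that are not good has measure $\lesssim Q^{-2}$.

\textit{Step 3: finitely many projections suffice.}
For each $Q$, choose a $Q^{-39}$-dense set $\mathcal N_Q$ of pairs $(p,v)$, with $\#\mathcal N_Q\lesssim Q^{156g}$. In each $O_i$, choose $80g$ independent uniformly distributed elements. The probability that, for some $i$ and some pair in $\mathcal N_Q$, none of the elements chosen in $O_i$ is good is $\lesssim Q^{156g-160g}$. This is summable over powers of $2$. By the Borel--Cantelli lemma, we can fix a finite set $\mathcal F\subset\mathcal P$ such that for all large $Q$, all $(p,v)\in\mathcal N_Q$ and all $i$, the set $\mathcal F\cap O_i$ has a good element.

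\textit{Step 4: the main term.}
Let $(p,v)\in\mathcal N_Q$, and let $V$ be a complex $2$-plane. Choose a real $4$-plane $V'\subset T$, an index $i$ as in \eqref{eq:transverse}, a good $\pi\in\mathcal F\cap O_i$, and an index $j$ with $\int\chi_j\,d\bar\mu\gtrsim1$. The map $f_0=\pi\circ\varphi_j$ satisfies $|df_0(w)|\geq c|w|$ on $3\Omega_j$ for $w\in V\cup V'$. So each real coordinate vector field $\partial$ on $\C^2$ lifts under $f_0$ to a vector field $Z$ on $\Omega_j$ with values in $V'$, whose derivatives of any fixed order are $O(1)$. Since $\bar\mu$ is invariant under translation by $V'$, we have
$$\int(\partial\psi)\circ f_0\cdot\chi_j\,d\bar\mu=-\int\psi\circ f_0\cdot\operatorname{div}(\chi_jZ)\,d\bar\mu$$
for every test function $\psi$ on $\C^2$. Repeating this, we see that all derivatives of $(f_0)_*(\chi_j\bar\mu)$ of order at most $6$ are measures of total variation $O(1)$. By Fourier inversion, $(f_0)_*(\chi_j\bar\mu)$ has a density $u$ with Lipschitz constant $O(1)$.

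The function $u$ has integral $\gtrsim1$ and is supported in a fixed ball. Hence $u\geq c_1$ on some ball of radius $2c_1$, where $c_1>0$ is independent of $Q$, $p$, $v$ and $V$. Choose a finite $c_1$-dense subset $\mathcal Y$ of the fixed ball. Then $u\geq c_1$ on the ball of radius $c_1$ about some $y\in\mathcal Y$.

\textit{Step 5: conclusion.}
We take the pairs $(\Omega_j,\pi\circ\varphi_j-y)$, for all $j$, all $\pi\in\mathcal F$ and all $y\in\mathcal Y$. Fix a smooth probability density $\psi$ supported in the unit ball of $\C^2$. In the situation of Step~4, put $\psi_Q(w)=Q^4\psi(Q(w-y))$. Then $\|\psi_Q\|_{H^{5/2}}\lesssim Q^{9/2}$. Since $\pi$ is good, for large $Q$ we have
$$\int\psi_Q\circ f_0\cdot\chi_j\,d\mu\geq c_1-O(Q^{-1/2}).$$
The part of $\mu$ coming from points $p+tv$ with $|t|>Q^{37}$ has mass $O(Q^{-5})$, so it contributes $O(Q^{-1})$ to the integral. Therefore there is a $t$ with $|t|\leq Q^{37}$ such that $p+tv\in\Omega_j$ and $|f_0(p+tv)-y|\leq1/Q$. For an arbitrary pair $(p,v)$, we use the nearest pair in $\mathcal N_Q$. This moves the point $p+tv$ by only $O(Q^{-2})$.
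\end{proof}

The next lemma supplies the ribbons. It is a variant of Brody's reparametrisation \cite{Brody}; compare \cite[Section~3]{WZ}.

\begin{lemma}\label{lemma:ribbon}
Let $F:\C^g\to\C^g$ be a holomorphic map with $\det dF(0)\neq0$. Then there is a sequence of holomorphic maps $G$ from the unit ball of $\C^2$ into $F(\C^g)$, together with numbers $L\to\infty$ and $\sigma\geq L^{-4/g}$ and Hermitian orthonormal pairs $v,v'$, such that $\partial_1G(0)=Lv$ and, uniformly on the ball,
$$\|dG\|\lesssim L,\qquad\partial_1G\wedge\partial_2G=L\sigma\bigl(v\wedge v'+o(1)\bigr).$$
\end{lemma}

\begin{proof}
Put $\Theta_F=dF\otimes\bigwedge^2dF\otimes\det dF$, and use Hilbert--Schmidt norms. For $k\in\N$, let $z_k$ maximise $(k-|z|)^{g+3}|\Theta_F(z)|$ over $|z|\leq k$. Define $F_k(z)=F(z_k+\frac12(k-|z_k|)z)$ and $\Theta=\Theta_{F_k}$. Then $|\Theta(0)|\to\infty$ as $k\to\infty$, and $|\Theta|\leq2^{g+3}|\Theta(0)|$ on the unit ball. By the Schwarz lemma,
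\begin{equation}\label{eq:theta}
|\Theta(z)-\Theta(0)|\lesssim|z|\,|\Theta(0)|.
\end{equation}
Write $a=dF_k$ and $b=\bigwedge^2dF_k$. Using Hermitian products, define holomorphic functions $\alpha=\langle a,a(0)\rangle/|a(0)|$ and $\beta=\langle b,b(0)\rangle/|b(0)|$. By \eqref{eq:theta}, on a ball about $0$ of fixed small radius, we have $|\Theta|\geq\frac12|\Theta(0)|$ and
\begin{equation}\label{eq:angle}
\frac{|\alpha|}{|a|}\cdot\frac{|\beta|}{|b|}=\frac{|\langle\Theta,\Theta(0)\rangle|}{|\Theta|\,|\Theta(0)|}\geq1-O(|z|)\geq\frac12.
\end{equation}
Each factor on the left is at most $1$.

Let $\sigma_1\geq\sigma_2$ be the two largest singular values of $a$. Then $|\Theta|\lesssim\sigma_1^3\sigma_2^g$. So on our ball we have $\sigma_1\to\infty$ uniformly, and for large $k$,
$$\sigma_2\geq\sigma_1^{-3/g},\qquad|b|\geq\sigma_1\sigma_2\geq\sigma_1^{1-3/g}.$$
Thus $\log|\alpha|$ and $\log|\beta|$ are positive pluriharmonic functions on the ball. Their values at $0$ are $\lesssim\log L_0$, where $L_0=\sigma_1(0)$. By Harnack's inequality, $d\log\alpha$ and $d\log\beta$ are $O(\log L_0)$ on the ball of half the radius. Together with \eqref{eq:angle}, this shows that for $|z|\leq\epsilon=(\log L_0)^{-2}$ we have $|a|\lesssim L_0$ and $b=b(0)+o(|b(0)|)$.

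Choose orthonormal pairs $u,u'$ and $v,v'$ such that $a(0)u=L_0v$ and $a(0)u'=\sigma_2(0)v'$, and put
$$G(z_1,z_2)=F_k(\epsilon z_1u+\epsilon z_2u'),\qquad L=\epsilon L_0,\qquad\sigma=\epsilon\sigma_2(0).$$
Since $|b(0)|\lesssim L_0\sigma_2(0)$, and $\sigma\geq\epsilon L_0^{-3/g}\geq L^{-4/g}$ for large $k$, these have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $\Sigma$ be the Zariski closure of the union of the sets $3\Omega\cap f^{-1}(0)$, where $(\Omega,f)$ runs over the pairs of Proposition~\ref{prop:incidence}. It has codimension two, because each $f$ is rational and is a submersion on $3\Omega$. If $A\setminus\Sigma$ is dominable, then there is a map $F$ as in Lemma~\ref{lemma:ribbon} whose image in $A$ misses $\Sigma$. We will show that the maps $G$ given by that lemma eventually meet $\Sigma$.

Let $Q$ be the power of $2$ with $Q^{76}\leq L<(2Q)^{76}$. Then $\sigma\gtrsim Q^{-304/306}$, so $\sigma Q\to\infty$. Apply Proposition~\ref{prop:incidence} with $p=G(0)$ and $V=\C v+\C v'$, obtaining $f$ and $q=p+tv$. Put $z_0=(t/L,0)$. Then $z_0\to0$, and Cauchy's estimates give
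$$G(z_0)=q+O(|t|^2/L)=q+O(Q^{-2}).$$
Consider the map $\Phi=\pr_V\circ(G-G(z_0))$. Its differential has norm $O(L)$ and determinant $L\sigma(1+o(1))$, so $\|(d\Phi)^{-1}\|\lesssim1/\sigma$ throughout the unit ball. By lifting radial segments, starting at $z_0$, we obtain a holomorphic branch of $\Phi^{-1}$ on a ball in $V$ with centre $0$ and radius $\gtrsim\sigma$. The tangent planes of $G$ make an angle $o(1)$ with $V$, so on this ball,
$$G(\Phi^{-1}(w))=G(z_0)+w+o(|w|).$$
Since $\sigma Q\to\infty$, the ball eventually contains the set $|w|\leq4/(cQ)$. On that set,
$$f\bigl(G(\Phi^{-1}(w))\bigr)=df_q(w)+f(q)+o(1/Q).$$
On its boundary $|df_q(w)|\geq4/Q$, whereas $|f(q)|\leq2/Q$. By Rouch\'e's theorem, the left hand side has a zero. So the image of $G$ meets $\Sigma$.
\end{proof}

\section{Complements of moving hyperplanes}\label{section:moving}

The case $k=0$ of the following theorem is the positive half of \cite[Theorem~3.1]{Hanysz}.

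\begin{theorem}\label{thm:moving}
Let $F_1,\ldots,F_N$ be linear forms in $y_0,\ldots,y_n$ with coefficients in $\C[x_1,\ldots,x_k]$, such that the coefficients of each $F_j$ have no common factor. If the forms are linearly independent over $\C(x_1,\ldots,x_k)$, then the complement of the hypersurface $F_1\cdots F_N=0$ in $\C^k\times\PP^n$ is Oka.
\end{theorem}

The proof applies the interpolation argument of Buzzard and Lu \cite[page~645]{BL} along families of parallel lines.

\begin{proof}
By the last part of Theorem~\ref{thm:local}, we may add some of the forms $y_i$ and assume that $N=n+1$. It suffices to prove that
$$Y=\{(x,y)\in\C^k\times\C^{n+1}:F_j(x,y)\neq0\text{ for all }j\}$$
is Oka, since $Y$ is a $\C^*$-bundle over the complement. Let $P(x)$ be the coefficient matrix of the forms, $\delta$ its determinant, and $e=\deg\delta$. We will construct the maps required by Theorem~\ref{thm:local} near any point $(x^0,y^0)\in Y$ with $\delta(x^0)\neq0$.

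Over $\{\delta\neq0\}$, the $F_j$ identify the fibres of $Y\to\C^k$ with $(\C^*)^{n+1}$. The one-parameter subgroups of this torus supply the vertical directions.

Now let $v\in\C^k$ be general. The line $x^0+\C v$ meets the reduced hypersurface $\{\delta=0\}$ transversely at smooth points, and does not meet it at infinity. It also avoids the sets on which a row of $P$ vanishes, since these have codimension at least two. For $x$ near $x^0$, the distinct roots $t_i(x)$ of $\delta(x+tv)$ are therefore nonzero and holomorphic in $x$. Choose constant vectors $y^i$ with $(x^0+t_i(x^0)v,y^i)\in Y$. By Hermite interpolation of local logarithms, there are polynomials $\mu_j(t)$, with coefficients holomorphic in $(x,y)$ near $(x^0,y^0)$, such that
$$\exp\mu_j(0)=F_j(x,y),\qquad\exp\mu_j(t)\equiv F_j(x+tv,y^i)\mod(t-t_i(x))^e$$
for all $i$. Define
$$s(x,y,t)=\Bigl(x+tv,\ P(x+tv)^{-1}\bigl(\exp\mu_j(t)\bigr)_{j=1}^{n+1}\Bigr).$$
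The matrix $P(x+tv)^{-1}$ has poles of order at most $e$, so the congruences show that $s$ is holomorphic for all $t\in\C$. It takes values in $Y$, and $s(x,y,0)=(x,y)$. Its derivative in $t$ projects to $v$. Using $k$ linearly independent choices of $v$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:graph}
Let $a$ and $b\neq0$ be coprime polynomials on $\C^k$. Then the complement in $\C^k\times\C$ of the graph $\{b(x)y=a(x)\}$ of $a/b$ is Oka.
\end{corollary}

\begin{proof}
Take $n=1$, $F_1=y_0$ and $F_2=by_1-ay_0$.
\end{proof}

\begin{example}
The functions $m_\nu(x,y)=x/(xy^\nu-1)$ of \cite[Example~4.5]{Hanysz} have no decomposition $f+1/g$ with $f$ and $g$ entire. Their graph complements in $\C^3$ are nevertheless Oka for all $\nu\geq1$.
\end{example}

\begin{remark}
The counterexample \eqref{eq:X} is also defined by a polynomial of degree one in one of its variables. It escapes Corollary~\ref{cor:graph} because the polynomials $p_i$ have a common factor.
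\end{remark}

\end{document}
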